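\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newcommand{\F}{\mathbb F}

\title{A Short Proof of the Classification\\ of Double Lowering Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sequences $\{a_i\}_{i=0}^{N-1}$, $\{b_i\}_{i=0}^{N-1}$ in a field give two
bases $\tau_i=\prod_{h<i}(x-a_h)$ and $\eta_i=\prod_{h<i}(x-b_h)$ for the
polynomials of degree at most $N$. Assuming that corresponding partial sums of
the sequences differ, Paul Terwilliger determined when some nonzero linear map
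lowers both bases, and found four families. We give a short self-contained proof
of his theorem, valid over any field and for finite or infinite $N$. If $\tau_2$,
$\eta_2$ have a common root, then one linear identity yields the first three
families. Otherwise the sequences are determined by their first three terms, and
an Askey--Wilson relation yields the fourth family.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 33D15; 15A21

\section{Introduction}\label{s:intro}

The theorem treated here concerns polynomials, but it arose from the study of
tridiagonal pairs \cite{ITT}. We recall this background briefly; the proofs make
no use of it. A tridiagonal pair gives its underlying vector space two split
decompositions. In \cite[Sections~11 and~15]{BC} Bockting-Conrad constructs an
operator that lowers both of them. Terwilliger \cite{Ter} replaces the
decompositions by two bases
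\[
\tau_i=(x-a_0)\cdots(x-a_{i-1}),\qquad \eta_i=(x-b_0)\cdots(x-b_{i-1})
\]
for a space of polynomials, and asks when a nonzero operator lowers both bases.
His answer is \cite[Theorem~12.1]{Ter}. Vidunas \cite{Vid} had earlier treated
the case in which $a_i=\theta_i$ and $b_i=\theta_{N-i}$ for distinct scalars
$\theta_0,\dots,\theta_N$.

The only proof of the general theorem known to us is the one in \cite{Ter}, and
it runs as follows. By \cite[Proposition~5.2]{Ter} the operator exists exactly
when the $\eta_j$ have a generalized binomial expansion in the $\tau_i$. In
\cite[Proposition~7.3]{Ter} this is converted into a doubly indexed system of
quadratic equations $E(i,j)$. The main family of solutions, the twin recurrent
sequences, is put into three closed forms in \cite[Sections~9 and~10]{Ter}, and
\cite[Proposition~11.3]{Ter} rests on checking $E(i,j)$ for each form. The
converse is obtained by elimination among the equations $E(1,j)$, $E(2,j)$.

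Our proof needs no binomial expansion, no equations $E(i,j)$, and no closed
forms. It turns on whether $\tau_2$, $\eta_2$ have a common root, and it has
three parts.
\begin{enumerate}\itemsep=0pt
\item[(i)] If there is a common root, then $\eta_i-\tau_i$ is proportional to a
fixed linear combination of $\tau_{i-1}$, $\eta_{i-1}$. This accounts for the
three exceptional families (Section~\ref{s:root}).
\item[(ii)] If there is none, then a divisibility argument shows that the two
sequences are determined by their first three terms (Section~\ref{s:unique}).
\item[(iii)] For twin recurrent sequences, the natural lowering maps of the two
bases obey the same recursion on the powers of $x$, so they coincide
(Section~\ref{s:aw}).
\end{enumerate}

Several ingredients are due to others. The recursion in (iii) is an
Askey--Wilson relation; these were introduced by Zhedanov \cite{Zhe}, and we use
the form in \cite[Theorem~1.5]{TV}. For sequences of the shape
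$aq^i+a^{-1}q^{-i}$ the relation appears in \cite[Proposition~13.63]{Ter}, as a
late consequence of the classification. We reverse the order: we prove the
relation directly for all recurrent data and deduce the classification from it.
The plan of comparing given sequences with their recurrent continuations is taken
from the proof of \cite[Proposition~11.6]{Ter}. Further sources are noted where
they are relevant. All citations are for credit only, since every fact that we
use is proved below.

\section{Notation and the problem}\label{s:notation}

The conventions in this section remain in force to the end. We work over an
arbitrary field $\F$, and $N$ is either an integer at least $3$ or $\infty$.
Indices $h$, $i$, $j$ are always integers, and $\infty-1=\infty-2=\infty$. We
write $V_i$ for the space of polynomials in $\F[x]$ of degree at most $i$, with
$V_{-1}=0$ and $V_\infty=\F[x]$. Put $V=V_N$.

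By {\it data} we mean two sequences
\begin{equation}\label{data}
\{a_i\}_{i=0}^{N-1},\qquad \{b_i\}_{i=0}^{N-1}
\end{equation}
in $\F$. For $0\le i\le N$ put
\[
\tau_i=\prod_{h=0}^{i-1}(x-a_h),\qquad
\eta_i=\prod_{h=0}^{i-1}(x-b_h),\qquad
s_i=\sum_{h=0}^{i-1}(a_h-b_h),
\]
and put $\tau_{-1}=\eta_{-1}=0$. Thus $\tau_0=\eta_0=1$ and $s_0=0$. The $\tau_i$
form a basis for $V$, as do the $\eta_i$. From the two leading coefficients of
these polynomials,
\begin{equation}\label{lead}
\eta_i-\tau_i\in s_ix^{i-1}+V_{i-2},\qquad 1\le i\le N.
\end{equation}

\begin{Definition}[{see \cite[Section~2]{Ter}}]
The data \eqref{data} is
\begin{enumerate}\itemsep=0pt
\item[(i)] {\it nondegenerate} if $s_i\ne0$ for $1\le i\le N$;
\item[(ii)] {\it double lowering} if some nonzero linear map $\psi\colon V\to V$
satisfies $\psi\tau_i\in\F\tau_{i-1}$ and $\psi\eta_i\in\F\eta_{i-1}$ for
$0\le i\le N$.
\end{enumerate}
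\end{Definition}

Both properties survive an exchange of the two sequences.

\begin{Problem}
Which nondegenerate data is double lowering?
\end{Problem}

The answer is stated in Theorem~\ref{main}.

\section{The maps $\psi_a$ and $\psi_b$}\label{s:maps}

In this section the problem is reduced to the equality of two explicit maps.

\begin{Definition}
For any data \eqref{data}, define linear maps $\psi_a,\psi_b\colon V\to V$ by
\[
\psi_a\tau_i=s_i\tau_{i-1},\qquad \psi_b\eta_i=s_i\eta_{i-1},\qquad 0\le i\le N.
\]
\end{Definition}

\begin{Note}\label{local}
Both maps send $1\mapsto0$ and $x\mapsto s_1$. Their restrictions to $V_j$ depend
only on the terms $a_i$, $b_i$ with $i<j$.
\end{Note}

\begin{Lemma}[{compare \cite[Proposition~4.2]{Ter}}]\label{norm}
Nondegenerate data is double lowering if and only if $\psi_a=\psi_b$.
\end{Lemma}

\begin{proof}
If $\psi_a=\psi_b$, then this map lowers both bases, and it is nonzero because
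$s_1\ne0$. Conversely, let $\psi\ne0$ lower both bases, and write
$\psi\tau_i=c_i\tau_{i-1}$ for $1\le i\le N$. Then $\psi V_{i-1}\subseteq V_{i-2}$
and $\psi x^i\in c_ix^{i-1}+V_{i-2}$. As $\eta_i$ is monic, it follows that
$\psi\eta_i=c_i\eta_{i-1}$. For $1\le i\le N-1$, compare the coefficients of
$x^{i-1}$ in
\[
\psi(\eta_{i+1}-\tau_{i+1})=c_{i+1}(\eta_i-\tau_i).
\]
By \eqref{lead} we get $s_{i+1}c_i=c_{i+1}s_i$. So $c=c_i/s_i$ is independent
of $i$, and $\psi=c\psi_a=c\psi_b$. Here $c\ne0$ because $\psi\neq0$.
\end{proof}

\section{Data with a common root}\label{s:root}

In this section the data \eqref{data} is nondegenerate. We deal with the following
three families.

\begin{Definition}\label{exc}
The data is {\it exceptional} if it satisfies one of the conditions below:
\begin{enumerate}\itemsep=0pt
\item[(i)] $a_{i-1}=b_i$ for $1\le i\le N-1$;
\item[(ii)] $a_i=b_{i-1}$ for $1\le i\le N-1$;
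\item[(iii)] for some $\theta\in\F\setminus\{a_0,b_0\}$ we have $a_i=b_i=\theta$
for $1\le i\le N-2$ and, when $N$ is finite,
$(\theta-a_0)(\theta-a_{N-1})=(\theta-b_0)(\theta-b_{N-1})$.
\end{enumerate}
\end{Definition}

Let $\theta\in\F$. Since $a_0\ne b_0$, there are unique $u,v\in\F$ with
$u\tau_1+v\eta_1=x-\theta$. We attach to $\theta$ the polynomials
\begin{equation}\label{r}
r_i=\eta_i-\tau_i-s_i(u\tau_{i-1}+v\eta_{i-1}),\qquad 1\le i\le N.
\end{equation}
We have $u+v=1$, so $r_1=0$. The vanishing of all the $r_i$ is a uniform version
of the formulas for the map $\Delta\colon\tau_i\mapsto\eta_i$ in
\cite[Lemmas~6.4--6.6]{Ter}.

\begin{Lemma}\label{rlem}
With the above notation, $(i)$ and $(ii)$ hold.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If all the $r_i$ are zero, then $\psi_a=\psi_b$.
\item[$(ii)$] If $\psi_a=\psi_b$ and $\tau_2(\theta)=\eta_2(\theta)=0$, then all
the $r_i$ are zero.
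\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We show $\psi_a\eta_i=s_i\eta_{i-1}$ by induction on $i$. For $i\le1$ see
Note~\ref{local}. For $i\ge2$, use in turn $r_i=0$, the induction hypothesis, and
$r_{i-1}=0$ to get
\[
\psi_a\eta_i=s_i\bigl(\tau_{i-1}+s_{i-1}(u\tau_{i-2}+v\eta_{i-2})\bigr)
=s_i\eta_{i-1}.
\]

(ii) Let $2\le i\le N$, and suppose that $r_{i-1}=0$. By \eqref{r} and
$\psi_a=\psi_b$ we have $\psi_ar_i=s_ir_{i-1}=0$. The kernel of $\psi_a$ is $\F$
by nondegeneracy, so $r_i$ is constant. Each of $\eta_i$, $\tau_i$,
$u\tau_{i-1}+v\eta_{i-1}$ vanishes at $\theta$ (for $i=2$ the last of these is
$x-\theta$). Hence $r_i=0$.
\end{proof}

We record a computation for family (iii). Suppose that $1\le i\le N-1$ and that
$a_h=b_h=\theta$ for $1\le h<i$. Put
\[
f_i=(x-a_0)(x-a_i),\qquad g_i=(x-b_0)(x-b_i).
\]
Then $\tau_{i+1}=(x-\theta)^{i-1}f_i$, $\eta_{i+1}=(x-\theta)^{i-1}g_i$, and
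$u\tau_i+v\eta_i=(x-\theta)^i$. Also $g_i-f_i$ is linear with leading coefficient
$s_{i+1}$. Therefore
\begin{equation}\label{fg}
r_{i+1}=(x-\theta)^{i-1}\bigl(g_i-f_i-s_{i+1}(x-\theta)\bigr)
=(x-\theta)^{i-1}\bigl(g_i(\theta)-f_i(\theta)\bigr).
\end{equation}

\begin{Proposition}\label{excsuff}
If the data is exceptional, then it is double lowering.
\end{Proposition}

\begin{proof}
Exchanging the sequences turns Definition~\ref{exc}(ii) into (i), so we consider
only (i) and (iii). By Lemmas~\ref{norm} and~\ref{rlem}(i), it is enough to find
$\theta$ for which all the $r_i$ are zero.

For (i) take $\theta=a_0$, so that $u=1$, $v=0$. We have
$\eta_i=(x-b_0)\tau_{i-1}$ and $s_i=a_{i-1}-b_0$, and so
$\eta_i-\tau_i=s_i\tau_{i-1}$ as required. For (iii) take the given $\theta$. Then
$f_i(\theta)=g_i(\theta)$ for $1\le i\le N-1$, and \eqref{fg} applies.
\end{proof}

\begin{Proposition}\label{excnec}
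If the data is double lowering and $\tau_2$, $\eta_2$ have a common root
$\theta$, then the data is exceptional.
\end{Proposition}

\begin{proof}
By Lemmas~\ref{norm} and~\ref{rlem}(ii), all the $r_i$ attached to $\theta$ are
zero.

{\bf Case $\theta=a_0$.} We prove $a_{i-1}=b_i$ for $1\le i\le N-1$ by induction.
If this holds for all smaller indices, then
\[
\eta_{i+1}=(x-b_0)(x-b_i)\tau_{i-1},\qquad a_{i-1}-b_0=s_i\ne0.
\]
Since $v=0$ and $r_{i+1}=0$, the polynomial $\tau_i=(x-a_{i-1})\tau_{i-1}$ divides
$\eta_{i+1}$. Hence $a_{i-1}=b_i$. This gives Definition~\ref{exc}(i).

{\bf Case $\theta=b_0$.} Exchange the sequences to get Definition~\ref{exc}(ii).

{\bf Case $\theta\notin\{a_0,b_0\}$.} We prove $a_i=b_i=\theta$ for
$1\le i\le N-2$ by induction. If this holds for all smaller indices, then
$g_i-f_i=s_{i+1}(x-\theta)$ by \eqref{fg}. Dividing the equation $r_{i+2}=0$ by
$(x-\theta)^{i-1}$ gives
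\[
(x-b_{i+1}-vs_{i+2})\,g_i=(x-a_{i+1}+us_{i+2})\,f_i.
\]
The quadratics $f_i$, $g_i$ divide the same cubic, so they share a root. It is a
root of $g_i-f_i$, so it equals $\theta$. As $\theta\notin\{a_0,b_0\}$, we get
$a_i=b_i=\theta$, and the induction is complete. If $N$ is finite, then
\eqref{fg} with $i=N-1$ gives $f_{N-1}(\theta)=g_{N-1}(\theta)$. This gives
Definition~\ref{exc}(iii).
\end{proof}

\section{Data without a common root}\label{s:unique}

We next prove a uniqueness result. Along with \eqref{data} we consider data
$\{a'_i\}_{i=0}^{N-1}$, $\{b'_i\}_{i=0}^{N-1}$, which is allowed to be degenerate.
The objects attached to it carry a prime.

\begin{Proposition}\label{unique}
Suppose that \eqref{data} is nondegenerate, that $\tau_2$, $\eta_2$ have no common
root, and that $\psi_a=\psi_b$ and $\psi'_a=\psi'_b$. If $a'_i=a_i$ and $b'_i=b_i$
for $0\le i\le2$, then the same holds for $0\le i\le N-1$.
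\end{Proposition}

\begin{proof}
Write $\psi=\psi_a$ and $\psi'=\psi'_a$. Let $3\le j\le N-1$, and suppose that the
terms with index less than $j$ agree. Put $u=a_j-a'_j$ and $v=b_j-b'_j$, so that
\[
\tau'_{j+1}=\tau_{j+1}+u\tau_j,\qquad
\eta'_{j+1}=\eta_{j+1}+v\eta_j,\qquad
s_{j+1}-s'_{j+1}=u-v.
\]
By Note~\ref{local} the maps $\psi$, $\psi'$ agree on $V_j$, and by \eqref{lead}
this space contains $\eta'_{j+1}-\tau'_{j+1}$. Therefore
\[
\psi(\eta_{j+1}-\tau_{j+1})=s_{j+1}(\eta_j-\tau_j),\qquad
\psi(\eta'_{j+1}-\tau'_{j+1})=s'_{j+1}(\eta_j-\tau_j).
\]
The difference of these equations is the case $i=j$ of
\begin{equation}\label{descent}
s_i(u\tau_{i-1}-v\eta_{i-1})=(u-v)(\eta_i-\tau_i).
\end{equation}
Applying $\psi$ to \eqref{descent} and dividing by $s_i$ replaces $i$ by $i-1$.
So \eqref{descent} holds for $i=3$, where it reads
\[
\bigl((u-v)(x-a_2)+s_3u\bigr)\tau_2=\bigl((u-v)(x-b_2)+s_3v\bigr)\eta_2.
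\]
The quadratic $\eta_2$ is coprime to $\tau_2$, so it divides $(u-v)(x-a_2)+s_3u$.
This polynomial has degree at most $1$, so it is zero. Since $s_3\ne0$ we get
$u=v=0$. Induction on $j$ finishes the proof.
\end{proof}

\section{Recurrent data and an Askey--Wilson relation}\label{s:aw}

In this section the data \eqref{data} is allowed to be degenerate. We fix
$\beta,\gamma\in\F$ and suppose that
\begin{equation}\label{rec}
a_{i-1}-\beta a_i+a_{i+1}=\gamma=b_{i-1}-\beta b_i+b_{i+1},\qquad 1\le i\le N-2.
\end{equation}
Our aim is to decide when $\psi_a=\psi_b$. Put
\[
Q(x,y)=x^2-\beta xy+y^2-\gamma(x+y),\qquad
\varrho_a=Q(a_0,a_1),\qquad \varrho_b=Q(b_0,b_1).
\]
The first lemma is well known; compare \cite{Mag},
\cite[Lemma~2.1 and Definition~4.2]{TV} and \cite[Section~14]{Notes}.

\begin{Lemma}\label{conic}
The equations below hold, and so do their analogues for $\{b_i\}_{i=0}^{N-1}$ and
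$\varrho_b$:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $Q(a_{i-1},a_i)=\varrho_a$ for $1\le i\le N-1$;
\item[$(ii)$] $Q(x,a_i)-\varrho_a=(x-a_{i-1})(x-a_{i+1})$ for $1\le i\le N-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $i=1$, (i) is the definition of $\varrho_a$. Suppose that (i) holds for some
$i\le N-2$. The monic quadratic $Q(x,a_i)-\varrho_a$ then has the root $a_{i-1}$,
and its roots add up to $\beta a_i+\gamma=a_{i-1}+a_{i+1}$. This gives (ii) for
$i$. Setting $x=a_{i+1}$ gives (i) for $i+1$, because $Q$ is symmetric.
\end{proof}

We come to the Askey--Wilson relation. What matters is that the same polynomial
$L$ serves for both maps.

\begin{Lemma}\label{aw}
There is a polynomial $L\in V_1$ such that for all $f\in V_{N-2}$,
\begin{align}
\psi_a(x^2f)-(\beta x+\gamma)\,\psi_a(xf)+(x^2-\gamma x-\varrho_a)\,\psi_af&=Lf,
\label{awa}\\
\psi_b(x^2f)-(\beta x+\gamma)\,\psi_b(xf)+(x^2-\gamma x-\varrho_b)\,\psi_bf&=Lf.
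\label{awb}
\end{align}
\end{Lemma}

\begin{proof}
Write $d_i=a_i-b_i=s_{i+1}-s_i$. For $0\le i\le N-2$ we have
\[
x\tau_i=\tau_{i+1}+a_i\tau_i,\qquad
x^2\tau_i=\tau_{i+2}+(a_i+a_{i+1})\tau_{i+1}+a_i^2\tau_i.
\]
So for $f=\tau_i$ the left side of \eqref{awa} is
\[
s_{i+2}\tau_{i+1}+s_{i+1}(a_i+a_{i+1}-\beta x-\gamma)\tau_i
+s_i\bigl(Q(x,a_i)-\varrho_a\bigr)\tau_{i-1}.
\]
The first term is $s_{i+2}(x-a_i)\tau_i$. The last term is $s_i(x-a_{i+1})\tau_i$,
by Lemma~\ref{conic}(ii) if $i\ge1$ and by $s_0=0$ if $i=0$. Hence the sum is
$L_i\tau_i$, where
\[
L_i=(s_i-\beta s_{i+1}+s_{i+2})x-\gamma s_{i+1}+a_{i+1}d_i-a_id_{i+1}.
\]
The same steps evaluate the left side of \eqref{awb} at $f=\eta_i$, with $b_i$,
$b_{i+1}$ in place of $a_i$, $a_{i+1}$ and with the scalars $s_h$, $d_h$ unchanged.
The result is $L_i\eta_i$ with the same $L_i$, because
\[
(a_{i+1}d_i-a_id_{i+1})-(b_{i+1}d_i-b_id_{i+1})=d_{i+1}d_i-d_id_{i+1}=0.
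\]
For $1\le i\le N-2$,
\[
L_i-L_{i-1}=(d_{i-1}-\beta d_i+d_{i+1})(x-a_i)
+(a_{i-1}-\beta a_i+a_{i+1}-\gamma)\,d_i,
\]
and both terms on the right vanish by \eqref{rec}. So with $L=L_0$, each of
\eqref{awa}, \eqref{awb} holds on a basis for $V_{N-2}$.
\end{proof}

\begin{Proposition}\label{twin}
Under the assumption \eqref{rec}, $(i)$ and $(ii)$ hold.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\psi_ax^3-\psi_bx^3=s_1(\varrho_a-\varrho_b)$.
\item[$(ii)$] If $\varrho_a=\varrho_b$, then $\psi_a=\psi_b$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $D_i=\psi_ax^i-\psi_bx^i$. By Note~\ref{local}, $D_0=D_1=0$. Subtracting
\eqref{awb} from \eqref{awa} with $f=x^i$ gives
\[
D_{i+2}-(\beta x+\gamma)D_{i+1}+(x^2-\gamma x-\varrho_a)D_i
=(\varrho_a-\varrho_b)\,\psi_bx^i,\qquad 0\le i\le N-2.
\]
For $i=0$ we get $D_2=0$, and then for $i=1$ we get (i). If $\varrho_a=\varrho_b$,
then every $D_i$ is zero by induction.
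\end{proof}

\section{The classification}\label{s:main}

We can now assemble the proof of Terwilliger's theorem.

\begin{Theorem}[{\cite[Theorem~12.1]{Ter}}]\label{main}
Suppose that $3\le N\le\infty$, and that the sequences $\{a_i\}_{i=0}^{N-1}$,
$\{b_i\}_{i=0}^{N-1}$ in a field $\F$ satisfy
\[
a_0+\cdots+a_{i-1}\ne b_0+\cdots+b_{i-1},\qquad 1\le i\le N.
\]
This data is double lowering exactly when one or more of $(i)$--$(iv)$ is
satisfied:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $a_{i-1}=b_i$ for $1\le i\le N-1$;
\item[$(ii)$] $a_i=b_{i-1}$ for $1\le i\le N-1$;
\item[$(iii)$] for some $\theta\in\F\setminus\{a_0,b_0\}$ we have $a_i=b_i=\theta$
for $1\le i\le N-2$ and, when $N$ is finite,
\[
\frac{\theta-a_{N-1}}{\theta-b_0}=\frac{\theta-b_{N-1}}{\theta-a_0};
\]
\item[$(iv)$] the sequences are recurrent and twins; that is, there are
$\beta,\gamma,\varrho\in\F$ such that the equations
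\begin{alignat*}{2}
&c_{i-1}-\beta c_i+c_{i+1}=\gamma, &&1\le i\le N-2,\\
&c_{i-1}^2-\beta c_{i-1}c_i+c_i^2-\gamma(c_{i-1}+c_i)=\varrho,\qquad
&&1\le i\le N-1
\end{alignat*}
hold both for $\{c_i\}=\{a_i\}$ and for $\{c_i\}=\{b_i\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Conditions (i)--(iii) are those of Definition~\ref{exc}, so each of them is
sufficient by Proposition~\ref{excsuff}. Under (iv) we have \eqref{rec} with
$\varrho_a=\varrho=\varrho_b$, so (iv) is sufficient by Proposition~\ref{twin}(ii)
and Lemma~\ref{norm}.

Conversely, suppose that the data is double lowering, so that $\psi_a=\psi_b$. If
$\tau_2$, $\eta_2$ have a common root, then one of (i)--(iii) holds by
Proposition~\ref{excnec}. Suppose that they have none. Then $a_1\ne b_1$, so there
are $\beta,\gamma\in\F$ with
\[
a_0+a_2=\beta a_1+\gamma,\qquad b_0+b_2=\beta b_1+\gamma.
\]
Use the recurrence \eqref{rec} to continue $a_0,a_1,a_2$ and $b_0,b_1,b_2$ to data
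$\{a'_i\}_{i=0}^{N-1}$, $\{b'_i\}_{i=0}^{N-1}$. By Note~\ref{local},
\[
\psi'_ax^3=\psi_ax^3=\psi_bx^3=\psi'_bx^3.
\]
Since $s'_1=s_1\ne0$, Proposition~\ref{twin}(i) gives $\varrho'_a=\varrho'_b$. So
the primed data satisfies (iv) by Lemma~\ref{conic}(i), and $\psi'_a=\psi'_b$ by
Proposition~\ref{twin}(ii). By Proposition~\ref{unique} the primed data equals the
given data. Therefore (iv) holds.
\end{proof}

\begin{Note}
In the language of \cite[Definitions~8.1, 8.5 and~10.1]{Ter}, the equations in (iv)
say that $\beta,\gamma,\varrho$ is a parameter triple for both sequences. Those
definitions also ask that each sequence be recurrent. This is automatic, since the
difference of two consecutive instances of the first equation is
$c_{i-2}-(\beta+1)c_{i-1}+(\beta+1)c_i-c_{i+1}=0$. Thus Theorem~\ref{main} is the
full statement of \cite[Theorem~12.1]{Ter}, without the assumption made there that
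$\F$ is algebraically closed.
\end{Note}

\end{document}
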